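# Count and merge: a short proof that Monroe's rule is tractable for single-peaked approval ballots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betzler, Slinko and Uhlmann proved that an optimal Monroe committee for single-peaked approval ballots can be found in O(n³m³k³) time, for n voters, m candidates and k winners. We give a short, self-contained proof. Adding voters who approve everyone reduces the problem to filling every winner's quota completely. One pass over the voters, with two one-line update rules, solves that problem in O(nm³k⁴) time. Small modifications give O(nm³k³), and O(nm³) when k divides n.

## 1. The theorem and its history

There are n voters, candidates 1, …, m, and a committee size k with 1 ≤ k ≤ min(m, n). Each voter approves a set of candidates. The election is *single-peaked* if the candidates can be numbered so that every approval set is an interval, possibly empty. We assume this numbering is given. Otherwise it can be found in O(nm) time [3].

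A *Monroe assignment* chooses k winners and assigns every voter to one of them, so that each winner receives ⌊n/k⌋ or ⌈n/k⌉ voters. A voter is *dissatisfied* if she does not approve her winner. Let OPT be the least possible number of dissatisfied voters.

**Theorem.** *In a single-peaked approval election, OPT and an optimal Monroe assignment can be computed in O(nm³k⁴) time.*

Since k ≤ n, this implies Theorem 10 of Betzler, Slinko and Uhlmann [2], their main result on single-peaked elections, which has the bound O(n³m³k³). Their rectangle-stabbing and minimax versions (Theorem 9 and Proposition 5 of [2]) follow in Section 3. The hardness, parameterized and Chamberlin–Courant results of [2] are separate and are not treated here.

### Previous work

The proof in [2] adapts a dynamic program of Even et al. [7] for capacitated interval stabbing. To my knowledge it is still the simplest published proof of the full statement. Chen, Hatschka and Simola [5] cite it for this case and extend the result to nearly single-peaked elections. The survey [6] cites it for the minimax rule.

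When k divides n, all winners have the same capacity and the problem becomes one of batch scheduling. Chang, Gabow and Khuller [4] give a linear-time greedy algorithm that, in this case, decides whether OPT = 0. They also give a dynamic program for a limited number of batches. Dynamic programs of this kind go back at least to Baptiste [1].

### What is new

The dynamic program of [2] optimizes over partial solutions in which any winner may be partly filled. It must track both the number of satisfied voters and the remaining capacity of a boundary winner. It splits into cases according to where a distinguished voter goes.

We first remove the objective function, so that only completely filled committees matter. The load of the boundary winner can then be the *value* of a table entry instead of an index. Subproblems need to be combined on just one occasion, when a winner becomes full.

| | Proof in [2] | This proof |
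|---|---|---|
| Table indices | a voter, two positions, two quota counts, a remaining capacity | two positions, two quota counts |
| Update | a 38-line procedure with three cases | two one-line rules |
| Correctness | every entry is the exact optimum under six side conditions | entries are achievable, and keep up with one fixed solution |
| Time | O(n³m³k³) | O(nm³k⁴); O(nm³k³) in Section 4 |

Several ingredients are classical. Adding universally adjacent vertices is the usual way to prove the defect form of Hall's theorem. Tables indexed by windows of the axis appear in [1, 2, 7]. The swap in Lemma 3 is the earliest-deadline exchange [9], which those papers also use. Merging neighbouring windows when a slot fills is familiar from union–find algorithms for scheduling unit jobs [4, 8]. The contribution is the resulting algorithm, its short proof, and the better time bounds. The proof below uses no outside result.

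## 2. The proof

Put q = ⌊n/k⌋ ≥ 1. Let Q be the multiset of the k *quotas*: it has (n mod k) copies of q + 1, and its other members equal q. The quotas sum to n. We write + for multiset union and ⊆ for multiset inclusion.

A *placement* assigns some of the voters to candidates they approve. The *load* of a candidate is the number of voters placed there. A placement *fills Q* if its nonzero loads form the multiset Q.

### Step 1: Remove the objective

A *joker* is an extra voter who approves every candidate. Adding jokers does not change Q.

**Lemma 1.** *For every integer R ≥ 0, we have OPT ≤ R if and only if the voters together with R jokers can fill Q.*

*Proof.* Given a Monroe assignment, replace each dissatisfied voter by a joker. Conversely, a placement that fills Q places exactly n voters. If j ≤ R of these are jokers, then exactly j real voters are left out. Put them in the jokers' places. This gives a Monroe assignment with at most j dissatisfied voters. ∎

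List the real voters with nonempty approval sets in order of right endpoint, and append n jokers. Let the i-th voter on this list approve the interval [ℓᵢ, rᵢ]. Then

r₁ ≤ r₂ ≤ r₃ ≤ ⋯.

A prefix of the list that can fill Q has length at least n, so it contains all the listed real voters. By Lemma 1, **the shortest prefix that can fill Q contains exactly OPT jokers.** It remains to find this prefix and a placement for it.

### Step 2: Count and merge

Add two dummy positions 0 and m + 1, which nobody approves, not even jokers. Keep a number H[a, b, T] for all 0 ≤ a < b ≤ m + 1 and all T ⊆ Q. Informally, it is the number of voters we can gather at b while filling the quotas T strictly between a and b.

> Start with H[a, b, ∅] = 0 for all a < b, and all other entries −∞.
>
> In round i = 1, 2, …, do the following.
>
> **Count.** For all a, b, T with a < ℓᵢ ≤ b ≤ rᵢ, add 1 to H[a, b, T].
>
> **Merge.** For all a < x < b and all S, p, T with S + {p} + T ⊆ Q, in any order: if H[a, x, S] ≥ p, raise H[a, b, S + {p} + T] to H[x, b, T].
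>
> Stop if H[0, m + 1, Q] ≥ 0.

Here −∞ + 1 = −∞, and "raise u to v" means u ← max(u, v). Entries never decrease.

**Lemma 2.** *If the algorithm stops in round N, then the first N voters can fill Q.*

*Proof.* We maintain a *witness* for each finite entry H[a, b, T]. This is a placement of voters seen so far in which

- all positions used, and the left endpoints of all placed voters, lie in (a, b];
- the nonzero loads strictly between a and b form T, and b has load H[a, b, T].

Initially the empty placement works. When Count increases an entry, place the new voter at b.

When Merge increases an entry, take the witness for H[a, x, S] and remove voters from x until exactly p remain. Combine it with the witness for H[x, b, T]. The two share no position and no voter, because (a, x] and (x, b] are disjoint. Their union is the required witness.

Finally, a witness for H[0, m + 1, Q] fills Q. ∎

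**Lemma 3.** *If the first N voters can fill Q, then the algorithm stops by round N.*

*Proof.* Among the placements f of these voters that fill Q, choose the one for which (f(1), …, f(N)) is lexicographically least, where f(j) = ∞ if j is unplaced. Then

(∗) if i < j are placed and f(j) < f(i), then f(j) < ℓᵢ.

Otherwise ℓᵢ, ℓⱼ ≤ f(j) < f(i) ≤ rᵢ ≤ rⱼ, so i and j could swap places, contradicting the choice of f.

Call a position *open at time i* if it is 0 or m + 1, or if f places some voter j > i there. Let cᵢ(b) be the number of voters j ≤ i with f(j) = b. We prove by induction that the following holds after round i.

> **Invariant.** If a < b are consecutive open positions at time i, and T is the multiset of nonzero loads of f strictly between them, then H[a, b, T] ≥ cᵢ(b).

At time 0 every winner of f is open. So T = ∅, and both sides are 0.

Consider round i. If voter i is unplaced, the open positions and the counts do not change, and the invariant persists. Otherwise let x = f(i). This position is open at time i − 1. Let a < x < b be its open neighbours at that time, and let S and T be the multisets of nonzero loads of f in (a, x) and (x, b).

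Either a = 0, or a = f(j) for some j > i and (∗) applies. In both cases a < ℓᵢ ≤ x ≤ rᵢ. So Count gives

H[a, x, S] ≥ cᵢ₋₁(x) + 1 = cᵢ(x).

No other count changes, so if x stays open we are done. If x closes, then p = cᵢ(x) is its full load, and (a, b) is the only new pair of consecutive open positions. Since H[a, x, S] ≥ p and H[x, b, T] ≥ cᵢ(b), Merge gives

H[a, b, S + {p} + T] ≥ cᵢ(b).

This proves the invariant. At time N only 0 and m + 1 are open, so H[0, m + 1, Q] ≥ 0. ∎

**Proof of the Theorem.** By Lemmas 2 and 3, the algorithm stops exactly at the shortest prefix that can fill Q. The number of jokers it has read is therefore OPT.

There are at most 2n rounds. Since Q has at most two distinct values, a submultiset is a pair of multiplicities, and there are O(k²) of them. Each round thus takes O(m³k⁴) time.

To obtain an assignment, record with each update pointers to the records of the one or two values it came from. Following these pointers yields the witness of Lemma 2, and Lemma 1 turns it into an optimal Monroe assignment. ∎

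## 3. The two companion statements

**Balanced rectangle stabbing** (Theorem 9 of [2]). We are given n intervals and m points on a line. We must choose k points, give them the capacities Q in some order, and assign as many intervals as possible to chosen points they contain, within the capacities.

Regard intervals as voters and points as candidates. Deleting the dissatisfied voters from a Monroe assignment gives a feasible stabbing. Conversely, the capacities sum to n, so any feasible stabbing extends to a Monroe assignment by putting the unassigned voters in the unused places. Hence the optimum is n − OPT, and the algorithm finds an optimal solution.

**Minimax Monroe** (Proposition 5 of [2]). Each voter has a single-peaked ranking and arbitrary misrepresentation values that are nondecreasing down that ranking. We must decide whether some Monroe assignment gives every voter misrepresentation at most R.

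Let each voter approve the candidates whose value for her is at most R. They form an initial segment of her ranking, and hence an interval of the axis. The answer is yes exactly when OPT = 0.

## 4. Two optional speed-ups

Neither of the following is needed for the results above.

**Proposition 4.** *The running time can be reduced to O(nm³k³).*

*Proof.* Let Count leave an entry unchanged once it equals q + 1. Lemma 2 is unaffected. Lemma 3 still holds because cᵢ(x) ≤ q + 1. Each of the O(m²k²) entries now changes at most q + 2 = O(n/k) times.

Whenever an entry changes, put on a worklist the O(mk²) merge instructions that read it as H[a, x, S] or as H[x, b, T]. In each Merge phase, execute instructions from the worklist until it is empty.

Initially no instruction can have an effect, since no entry is positive. Once executed, an instruction can have no further effect until one of its two inputs changes. So when the worklist is empty, every implication

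H[a, x, S] ≥ p ⟹ H[a, b, S + {p} + T] ≥ H[x, b, T]

holds. This is all that Lemma 3 needs from Merge. In total, merging costs O(m²k² · (n/k) · mk²) = O(nm³k³), and counting costs O(nm²k²). ∎

**Proposition 5.** *If k divides n, the running time can be reduced to O(nm³).*

*Proof.* All quotas equal q. For each a < b keep a single pair P[a, b], initially (0, 0), and compare pairs lexicographically. Count adds (0, 1) to P[a, b] whenever a < ℓᵢ ≤ b ≤ rᵢ. For each a < x < b, with P[a, x] = (s, g) and P[x, b] = (t, h), Merge raises P[a, b] to

(s + ε + t, h), where ε = 1 if g ≥ q, and ε = 0 otherwise.

Stop when the first coordinate of P[0, m + 1] is at least k.

In Lemma 2, a witness for P[a, b] = (t, h) now has load h at b and exactly t nonzero loads in (a, b), all equal to q. When merging, keep εq of the voters at x. At the end, keep any k of the filled candidates.

In Lemma 3, the invariant becomes P[a, b] ≥ (|T|, cᵢ(b)). The Count step is as before. When x closes, (s, g) ≥ (|S|, q) implies s + ε ≥ |S| + 1. Also (t, h) ≥ (|T|, cᵢ(b)). So Merge gives P[a, b] ≥ (|S| + 1 + |T|, cᵢ(b)), as required.

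Each of the at most 2n rounds takes O(m³) time. ∎

## References

1. P. Baptiste. Batching identical jobs. *Mathematical Methods of Operations Research* 52 (2000), 355–367.
2. N. Betzler, A. Slinko and J. Uhlmann. On the computation of fully proportional representation. *Journal of Artificial Intelligence Research* 47 (2013), 475–519. arXiv:1402.0580.
3. K. S. Booth and G. S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. *Journal of Computer and System Sciences* 13 (1976), 335–379.
4. J. Chang, H. N. Gabow and S. Khuller. A model for minimizing active processor time. *Algorithmica* 70 (2014), 368–405. arXiv:1208.0312.
5. J. Chen, C. Hatschka and S. Simola. Efficient algorithms for Monroe and CC rules in multi-winner elections with (nearly) structured preferences. *ECAI 2023*, 397–404. arXiv:2307.16864.
6. E. Elkind, M. Lackner and D. Peters. Preference restrictions in computational social choice: a survey. arXiv:2205.09092.
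7. G. Even, R. Levi, D. Rawitz, B. Schieber, S. Shahar and M. Sviridenko. Algorithms for capacitated rectangle stabbing and lot sizing with joint set-up costs. *ACM Transactions on Algorithms* 4(3) (2008).
8. H. N. Gabow and R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *Journal of Computer and System Sciences* 30 (1985), 209–221.
9. F. Glover. Maximum matching in a convex bipartite graph. *Naval Research Logistics Quarterly* 14 (1967), 313–316.
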